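\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exact pump threshold for chaos and universality of transition scenarios in the Lorenz--Haken system with nonlinear dissipation and an external potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We consider the Lorenz--Haken system with equal relaxation times, nonlinear dissipation and an external potential, and prove that its exact pump threshold for chaos is $r=4$. For $r\le4$ there is a strict Lyapunov function, whatever the dissipation and the potential. Near every $r>4$, and for every dissipation intensity, Poincar\'e maps of the system with polynomial potentials approximate every one-parameter family of orientation-preserving diffeomorphisms of the plane, the pump being the parameter. Hence there are open domains of uniformly hyperbolic strange attractors, and every persistent bifurcation scenario of such maps occurs. No computer calculations are used.

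\section{Introduction}

A basic problem of nonlinear dynamics is to find when a system can be made chaotic and how chaos sets in. In laser physics it is usually posed for the Lorenz--Haken model \cite{Haken}, which can be controlled by a saturable absorber of intensity $\kappa$ and by an external potential. Hopf bifurcations in a planar reduction of this system were located in \cite{BK}. For three equal relaxation times a chaotic attractor was found in \cite{BKK} at $\kappa=11.5$ and pump $r=39$. Dvornichenko \cite{D} added the fold potential $A\eta+C\eta^3/3$. At $\kappa=25$, $A=0.1$, that work reports chaotic attractors at $r=98$ for $C=0$ and at $r=34.5$ for $C=0.1$, with transitions of Ruelle--Takens, Feigenbaum and intermittent type. These results on chaos are numerical. They leave open how far a potential can lower the pump needed for chaos, and which scenarios it can produce.

Our aim is to answer both questions for the whole class of polynomial potentials. The pump can be lowered to any value above $4$ and no further, independently of $\kappa$. Above this value every persistent phenomenon of orientation-preserving planar maps occurs. For fold potentials alone we show that $4$ is still the exact threshold for oscillations, and that horseshoes occur near $r=8(1+\sqrt2)\approx19.3$.

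Rigorous results on related models include the existence of Lorenz attractors \cite{Tucker,OT}, gradient-like behaviour of the Lorenz system \cite{Parker}, and chaos near triple zero eigenvalues \cite{IR,BIR}. Universal dynamics was introduced by Bonatti and D\'\i az and by Turaev; see \cite{BD,Turaev,MT}. Its conservative form has been proved for Beltrami fields \cite{BFP} and in celestial mechanics \cite{GM}. In our problem only one function of one variable can be changed, and we know of no earlier sharp threshold or universality theorem for it. We borrow three ideas: piecewise linear models of a saddle-focus \cite{ACT}, the square-root sensitivity of grazing orbits \cite{Nordmark}, and the distribution of near-identity maps along a long periodic orbit \cite{RT,Turaev}.

Section 2 describes the model and its small-amplitude limit. Section 3 contains the theorems and proofs. The Conclusions state what remains open.

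\section{A model with dissipation and an external potential}

The system of \cite{D} for the order parameter $\eta$, the conjugate field $h$ and the control parameter $S$ is
\begin{equation}\label{sys}
\dot\eta=h-g(\eta),\qquad \dot h=-h+\eta S,\qquad \dot S=r-S-\eta h,
\end{equation}
where $r>0$ and
\begin{equation}\label{g}
g(\eta)=\eta+\frac{\kappa\eta}{1+\eta^2}+V_e'(\eta),\qquad \kappa\ge0 .
\end{equation}
If $\dot h$ and $\dot S$ carry a common relaxation time $\sigma$, rescaling $t,h,S$ gives \eqref{sys} with $\sigma r,\sigma g$ in place of $r,g$. The threshold then becomes $4/\sigma$.

Fix $r_0>4$ and put
\[
n=\sqrt{r_0},\qquad \nu=\sqrt{n-1},\qquad k_0=n-2,\qquad \omega=\sqrt{2(n-2)} .
\]
The substitution $(\eta,h,S)=(\nu,n\nu,n)+\mu X$ with $X=(x,y,z)$, $r=r_0+\mu\rho$ and $g(\eta)=n\nu+\mu G(x)$ gives
\begin{equation}\label{small}
\begin{split}
\dot x&=y-G(x),\\
\dot y&=nx-y+\nu z+\mu xz,\\
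\dot z&=-n\nu x-\nu y-z+\rho-\mu xy .
\end{split}
\end{equation}
For $\mu=\rho=0$ and $G=kx$ this is a linear system $\dot X=J_kX$. With $D(\lambda)=\lambda^2+2\lambda+n$, its characteristic polynomial and its left eigenvector for an eigenvalue $\lambda$ are
\begin{equation}\label{char}
(\lambda+k)D(\lambda)-n(\lambda+2-n),\qquad
l_\lambda=\Bigl(1,\frac{\lambda+1}{D(\lambda)},\frac{\nu}{D(\lambda)}\Bigr).
\end{equation}
At $k=k_0$ the polynomial is $(\lambda+n)(\lambda^2+\omega^2)$. For nearby $k$ denote its complex roots by $\alpha_k\pm i\omega_k$. Differentiation gives
\begin{equation}\label{hopf}
\frac{d\alpha_k}{dk}\Big|_{k_0}=-\frac{3n-4}{2(n^2+\omega^2)}\ne0 .
\end{equation}

Let $\zeta=l_{i\omega}$, let $e_1,e_2,e_3$ be the standard basis, and put
\[
X_\circ=(1,n-2,-2\nu),\qquad X_*=(1,2-n,-2\nu).
\]
The centre plane $\Pi$ of $J_{k_0}$ is spanned by $X_\circ$ and $(0,1,\nu)$. The solution from $X_\circ$ has $x=\cos\omega t$, so $x=\Re(\zeta X/\zeta X_\circ)$ on $\Pi$. Also $J_{k_0}X_*=-\omega^2e_1$, whence $\zeta X_*=i\omega$.

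The last two equations of \eqref{small} with $x\equiv1$ and $\mu=\rho=0$ define the \emph{frozen flow}. Its equilibrium is $X_*$, and its orbit from $X_\circ$ is
\begin{equation}\label{frozen}
\bar X(t)=X_*+\omega^2e^{-t}(0,\cos\nu t,-\sin\nu t).
\end{equation}

\section{Onset of chaos in the modified Lorenz--Haken system}

We begin with the pumps at which no dissipation and no potential can produce chaos.

\begin{theorem}\label{T1}
Let $0<r\le4$ and let $g$ be any $C^1$ function. Then
\[
L=\int_0^\eta g(u)\,du-\frac r2\ln(1+\eta^2)+\frac1r\Bigl|S+ih-\frac{r}{1-i\eta}\Bigr|^2
\]
decreases strictly along every nonconstant solution of \eqref{sys}. Hence every bounded solution tends to the set of equilibria, there are no cycles or homoclinic loops, and every compact invariant set has zero topological entropy.
\end{theorem}

\begin{proof}
Put $w=1/(1-i\eta)$, $U=S+ih-rw$ and $b=i(1-2w^2)$. By \eqref{sys},
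\[
\dot U=-(1-i\eta)U-irw^2\dot\eta,\qquad g(\eta)-\frac{r\eta}{1+\eta^2}=\Im U-\dot\eta .
\]
Therefore $\dot L=-\dot\eta^2-\frac2r|U|^2+\dot\eta\Re(b\bar U)$. Since $|b|^2=2-\bigl(\frac{1-\eta^2}{1+\eta^2}\bigr)^2$, completing the square gives
\[
\dot L=-\frac2r\Bigl|U-\frac r4b\dot\eta\Bigr|^2-\Bigl[1-\frac r4+\frac r8\Bigl(\frac{1-\eta^2}{1+\eta^2}\Bigr)^2\Bigr]\dot\eta^2\le0 .
\]
If $\dot L=0$ on a time interval, then $(1-\eta^2)\dot\eta=0$ there. So $\eta$ is constant and $U=0$, and the solution is an equilibrium. The other claims follow from LaSalle's principle and the variational principle for entropy.
\end{proof}

We turn to $r>4$. A \emph{planar family} is a smooth map $(s,p)\mapsto F_s(p)$ on $\R\times\R^2$ such that each $F_s$ is an orientation-preserving diffeomorphism of $\R^2$. Planar families form a group $\mathcal D$ under composition at fixed $s$. Convergence in $\mathcal D$ means convergence with all derivatives on compact sets.

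\begin{theorem}\label{T2}
Let $r_0>4$, $\kappa\ge0$, $F\in\mathcal D$, $q\in\mathbb N$ and $\epsilon>0$. There are a polynomial $V_e$, a number $d\in(0,\epsilon)$, a point $(\eta_0,h_0,S_0)$, and a closed disc $\Sigma$ about it in the plane $h=h_0$, transversal to the flow, with the following property. In the variables
\[
p=(\eta-\eta_0,\,S-S_0)/d,\qquad s=(r-r_0)/d,
\]
the first return map of \eqref{sys}, \eqref{g} to $\Sigma$ is defined for $|p|,|s|\le q$, takes values in the interior of $\Sigma$, and is $\epsilon$-close to $F$ in the $C^q$ norm in $(s,p)$.
\end{theorem}

The proof has three parts. We construct a cycle whose linearized return map is a rotation. We then show that narrow bumps of $g$ at extreme values of $\eta$ insert nonlinear maps between successive rotations. Finally we show that the resulting compositions are dense in $\mathcal D$.

\paragraph{A neutral cycle.}

\begin{lemma}\label{L1}
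The solution of $\dot X=J_{k_0}X$ starting at $X_*$ has $\dot x(0)<0$ and $x(t)<1$ for all $t>0$. Moreover $0<|\zeta X_*|<|\zeta X_\circ|$.
\end{lemma}

\begin{proof}
At $t=0$ we have $(x,\dot x,\ddot x)=(1,-\omega^2,k_0\omega^2)$. With $B=n^2+\omega^2$ this gives
\[
Bx(t)=\omega^2(n-1)e^{-nt}-(n^2-8n+8)\cos\omega t-(3n-4)\omega\sin\omega t .
\]
The oscillating part of the right side has amplitude $n\sqrt B$, so $|\zeta X_*/\zeta X_\circ|=n/\sqrt B\in(0,1)$.

If $e^{nt}>2(n-1)$, then $Bx<\omega^2/2+n\sqrt B\le B$. Otherwise $nt\le\ln(2n-2)<\sqrt{2n}$, so $\omega t<2$ and $\sin\omega t>0$. Then
\[
B(x-1)\le-\omega^2(n-1)(1-e^{-nt})+\tfrac12n^2\omega^2t^2\le-\tfrac12\omega^2(e^{nt}-1-n^2t^2)<0 .\qedhere
\]
\end{proof}

A \emph{turning point} of a cycle is a point where $\dot\eta=0$, and its \emph{level} is the value of $\eta$ there. It is \emph{simple} if $\ddot\eta\ne0$ and no other turning point of the cycle has the same level.

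\begin{lemma}\label{L2}
Let $r_0>4$. There are $m_0=e^{i\theta_0}$ with $\theta_0/\pi$ irrational and a smooth family of smooth functions $g_m$, indexed by $m\in\mathbb C$ near $m_0$, such that:
\begin{enumerate}
\item[(i)] system \eqref{sys} with $g=g_m$, $r=r_0$ has a cycle $\gamma_m$, smooth in $m$, with multipliers $m,\bar m$;
\item[(ii)] $\gamma_{m_0}$ has a simple turning point whose level has derivative $\beta\ne0$ when the cycle is continued in $r$ at fixed $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first take \eqref{small} with $\mu=\rho=0$ and
\[
G(x)=kx-(k+K)\max(x-1,0).
\]
Then $\dot X=J_kX$ for $x\le1$, and $\dot X=J_{-K}(X-O)$ for $x\ge1$, where $O=x_OX_*$ and $x_O=(K+k)/(K+2-n)$. We seek a cycle that spends a time $T$ in $x>1$ and a long time $\Theta$ in $x<1$.

The conclusions of Lemma~\ref{L1} are open conditions on the initial point in the plane $x=1$. Choose a multiple $T_1\ge4\pi/\nu$ of $\pi/\nu$ such that they hold for all $\bar X(T)$ with $T\ge T_1$. Let $(T,c)$ range over $\Omega=[T_1,T_1+\pi/\nu]\times[c_1,c_2]$. Here $0<c_1<c_2$ are chosen so that $cT-2\pi n/\omega$ is negative for $c=c_1$ and positive for $c=c_2$. Put $K=jc$ with $j$ a large integer. Limits below are taken as $j\to\infty$ and are uniform on $\Omega$.

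\emph{Step 1: closing the orbit.}
By \eqref{hopf}, for $\chi$ in a bounded subset of $\mathbb C$ the equation
\[
(\alpha_k+i\omega_k)\Theta=2\pi ij+\chi
\]
determines $k$ and $\Theta$. With all derivatives in $\chi$ we have $k\to k_0$, $\Theta/j\to2\pi/\omega$ and $e^{J_k\Theta}\to E_\chi$. Here $E_\chi X$ is the point of $\Pi$ at which $\zeta$ equals $e^\chi\zeta X$. Also $K(x_O-1)\to\omega^2$.

By \eqref{char}, $J_{-K}$ has an eigenvalue $\lambda=K+O(1/K)$. Its left eigenvector $l=l_\lambda$ satisfies $K(l-e_1^\top)\to e_2^\top$. Its right eigenvector $v$, normalized by $lv=1$, tends to $e_1$. Let $P=I-vl$. On the invariant plane $\ker l$ we have $Kx=-y+O(|X|/K)$, so the flow there tends to the linear part of the frozen flow. For $X$ in the plane $x=1$ we have $Kl(X-O)\to y-k_0$.

Let $X^1$ and $X^0$ be the points of the plane $x=1$ where the orbit enters and leaves $x>1$. The closing conditions are
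\begin{gather*}
X^1=e^{J_k\Theta}X^0,\qquad Kl(X^1-O)=e^{-\lambda T}Kl(X^0-O),\\
P(X^0-O)=e^{J_{-K}T}P(X^1-O).
\end{gather*}
With $(y,z)$ as coordinates on $\ker l$, these are six real equations for $(X^1,X^0,\chi)$. They converge, with all derivatives in the unknowns and in $(T,c)$, to the following: $X^1=E_\chi X^0$; $y^1=k_0$; and $X^0$ is the time-$T$ image of $X^1$ under the frozen flow.

The limit system is triangular with nonsingular blocks. The conditions $y^1=k_0$ and $X^1\in\Pi$ give $X^1=X_\circ$. Then $X^0=\bar X(T)$, and finally $e^\chi=\zeta X_\circ/\zeta\bar X(T)$. For large $j$ the implicit function theorem gives a smooth solution on $\Omega$ that converges to this one in $C^1$. By the choice of $T_1$, the limit of $\Re\chi$ is positive. So $\alpha_k$ is positive and of exact order $1/j$.

\emph{Step 2: each arc stays in its half-space.}
On the arc from $X^1$ to $X^0$, let $x^s(t)$ be the first component of $e^{J_{-K}t}P(X^1-O)$, and put $H=K(x_O-1+x^s)$. Since $x(T)=1$,
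\begin{equation}\label{H}
K(x(t)-1)=H(t)-H(T)e^{\lambda(t-T)} .
\end{equation}
By \eqref{frozen}, $H\to H_\infty=\omega^2(1-e^{-t}\cos\nu t)$ with all derivatives. The function \eqref{H} vanishes at $0$ and has positive derivative on a fixed interval $[0,t']$. On $[t',T]$ the function $H$ has a positive lower bound, so $(He^{-\lambda t})'<0$. Hence $x>1$ on $(0,T)$. Both crossings are transversal, and $0<\dot x=O(1/j)$ at $X^1$.

On the arc from $X^0$ to $X^1$, $x(t)$ is the sum of a term $O(e^{-t})$ and an oscillation of amplitude $be^{\alpha_k(t-\Theta)}$. From $x(\Theta)=1$ and $\dot x(\Theta)=O(1/j)$ we get $b=1+O(j^{-2})$. We check $x<1$ on three intervals.
\begin{itemize}
\item On $[\Theta-1/\omega,\Theta)$, $x$ is $C^2$-close to $\cos\omega(t-\Theta)$ and hence concave. As $\dot x(\Theta)>0$, we have $x<1$.
\item On $[\Theta/2,\Theta-1/\omega]$, $x\le be^{-\alpha_k/\omega}+O(e^{-\Theta/2})<1$.
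\item On $(0,\Theta/2]$ the amplitude is at most $be^{-\Re\chi/2}$, which stays below a constant less than $1$. So $x<1$ after a time independent of $j$. Before that time $x<1$ by $C^1$ convergence and the choice of $T_1$.
\end{itemize}
Thus the two arcs form a cycle.

\emph{Step 3: multipliers.}
The vector field is continuous, so the monodromy matrix is $M=e^{J_k\Theta}e^{J_{-K}T}$. Denote its eigenvalues by $1,m,m'$. Then
\[
j^{-1}\ln(mm')=j^{-1}\bigl[(K-2)T-(k+2)\Theta\bigr]\to cT-2\pi n/\omega\quad\text{in }C^1(\Omega).
\]
So $mm'=1$ along a smooth graph $c=c(T)$ crossing $\Omega$, and $\partial_c(mm')\neq0$ there. Next, $e^{J_{-K}T}=e^{\lambda T}vl+O(1)$ gives
\[
e^{-\lambda T}\operatorname{tr}M\to e_1^\top E_\chi e_1=\Re\frac1{\zeta\bar X(T)} .
\]
When $T$ is a multiple of $\pi/\nu$, formulas \eqref{char}, \eqref{frozen} and $\zeta X_*=i\omega$ yield
\[
\Re\zeta\bar X(T)=\omega^2n^{-2}(3n-4)e^{-T}\cos\nu T .
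\]
This has opposite signs at the two ends of the graph. Hence for large $j$ the sum $m+m'$ exceeds $2$ at one end and is below $-2$ at the other. On some subarc it therefore lies in $(-2,2)$ and has nonzero derivative. Choose a point of this subarc where $m=m_0=e^{i\theta_0}$ with $\theta_0/\pi$ irrational. There $(T,c)\mapsto(m+m',mm')$ is a local diffeomorphism, and hence so is $(T,c)\mapsto m$.

\emph{Step 4: the turning point.}
The critical points of $H_\infty$ are nondegenerate, and the values of $|H_\infty-\omega^2|$ at them decrease strictly. At least four lie in $(0,T_1)$. By \eqref{H}, the first three continue to nondegenerate turning points at times $t_1<t_2<t_3$.

At any turning point in $x>1$ the last term of \eqref{H} equals $H'(t)/\lambda=o(1)$. So at all later ones $|K(x-1)-\omega^2|$ is at most the fourth of the above values plus $o(1)$. The remaining turning points have $x<1$. Thus $t_1,t_2,t_3$ are simple.

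Since $m_0\ne1$, the cycle continues in $\rho$. In $x>1$ the derivative $\partial_\rho X$ differs from $\partial_\rho O$ by a solution of $\dot X=J_{-K}X$. The functions $e^{\lambda t}$, $x^s$, $\dot x$ span the first components of such solutions, because the eigenvalues on $\ker l$ are not real. So the derivatives of the three levels have the form
\[
\beta_i=b_0+b_1e^{\lambda(t_i-t_3)}+b_2Kx^s(t_i),\qquad b_0=\partial_\rho x_O=-\frac{\nu}{n(K+2-n)}\ne0 .
\]
The columns of this linear system tend to $(1,1,1)$, to $(0,0,1)$ and to a vector with distinct entries. It is therefore nonsingular for large $j$, and some $\beta_i\ne0$.

\emph{Step 5: smoothing.}
Fix $j$. Replace $\max(x-1,0)$ by smooth functions that converge to it uniformly and agree with it outside shrinking neighbourhoods of $1$. Near the two transversal crossings take $x$ as the independent variable. The right sides then converge uniformly with all derivatives in $(y,z)$ and in the parameters, since these derivatives do not involve $G'$. So the Poincar\'e maps converge with all derivatives, jointly in $(T,c,\rho)$, and the cycles converge in $C^1$.

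The local diffeomorphism of Step 3 onto a neighbourhood of $m_0$ therefore persists, as does the turning point of Step 4. Both persist again when $\mu$ is made small and positive. We return to \eqref{sys} and take $m$ as the parameter.
\end{proof}

\paragraph{Narrow bumps.}

Call $F\in\mathcal D$ \emph{realizable} if the conclusion of Theorem~\ref{T2} holds for all $q,\epsilon$ with some smooth $g$ in place of \eqref{g}. Limits of realizable families are realizable.

For $a\ne0$ and $\Gamma\in C_c^\infty(\R)$ consider
\begin{equation}\label{kick}
\frac{du}{d\tau}=-\Gamma(u+a\tau^2/2).
\end{equation}
Solutions grow at most linearly, so they are constant for large $|\tau|$. The map $f\colon u(-\infty)\mapsto u(+\infty)$ is an increasing diffeomorphism of $\R$, smooth in $a$. Put $\Phi_{\Gamma,a}(p_1,p_2)=(f(p_1),p_2)$.

At a simple turning point $\dot h=\ddot\eta\ne0$, so the plane $h=\mathrm{const}$ through it is a local section. We use the deviations of $(\eta,S)$ as coordinates on it.

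\begin{lemma}\label{L3}
Let $\gamma$ be a cycle of \eqref{sys} with smooth $g$ and $r=r_0$, of least period $t_N$. Suppose it has simple turning points at times $0=t_0<t_1<\dots<t_{N-1}$. Let $\mathcal R_i$ be the linearization, in $(p,r)$, of the passage from the section at $t_{i-1}$ to the section at $t_i$. Let $\Phi_i=\Phi_{\Gamma_i,\ddot\eta(t_i)}$ with arbitrary $\Gamma_i\in C_c^\infty(\R)$. Then $\mathcal R_N\Phi_{N-1}\mathcal R_{N-1}\cdots\Phi_1\mathcal R_1$ is realizable.
\end{lemma}

\begin{proof}
Let $\eta(t)$ be the first component of $\gamma$ and $\eta_i=\eta(t_i)$. Add $\delta\sum_{i=1}^{N-1}\Gamma_i((\eta-\eta_i)/\delta^2)$ to $g$, put $r=r_0+\delta^2s$, and write solutions as $\gamma(t)+\delta^2Z$. Then
\[
\dot Z=J(t)Z+se_3+O(\delta^2)-\frac1\delta\sum_i\Gamma_i\Bigl(Z_1+\frac{\eta(t)-\eta_i}{\delta^2}\Bigr)e_1 ,
\]
where $J(t)$ is the Jacobi matrix of the unperturbed system along $\gamma$. The $O$-terms here and below are bounded with all derivatives in $(Z,s)$ on bounded sets.

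By simplicity, $\gamma$ meets the level $\eta_i$ only at $t_i$ and at finitely many transversal crossings. For bounded $Z$ the sum vanishes outside windows of length $O(\delta)$ about the $t_i$ and of length $O(\delta^2)$ about these crossings. In the window at a crossing time $t'$, put $t=t'+\delta^2\tau$. Then $dZ/d\tau=O(\delta)$. In the window at $t_i$, put $t=t_i+\delta\tau$. Then
\[
dZ/d\tau=-\Gamma_i\bigl(Z_1+\ddot\eta(t_i)\tau^2/2\bigr)e_1+O(\delta).
\]
So the limit evolution is the affine variational flow, interrupted at each $t_i$ by the map of $Z_1$ defined by \eqref{kick}. Given a compact set of initial data and of $s$, take the bound on $Z$ larger than that of the limit evolution. Smooth dependence on these finitely many intervals then gives convergence, with all derivatives, of the map $Z(0)\mapsto Z(t_N)$.

The return to the section takes a further time $O(\delta^2)$ and tends to the projection along $\dot\gamma(0)$ onto $Z_2=0$. The vectors $\dot\gamma(t_i)$ are carried into one another by the variational flow, and their first components vanish. So we may also project along $\dot\gamma(t_i)$ at each $t_i$, and this commutes with changing $Z_1$. This gives the stated product, with $d=\delta^2$. A small disc $\Sigma$ about $\gamma(0)$ meets $\gamma$ only once, so for small $\delta$ this return is the first.
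\end{proof}

Let $\mathcal R$ be the linearization in $(p,r)$ of the return map of $\gamma_{m_0}$ at the turning point of Lemma~\ref{L2}, and let $a=\ddot\eta$ there. Then
\[
\mathcal R_s(p)=R(p-sp_*)+sp_* ,
\]
where $R$ has eigenvalues $e^{\pm i\theta_0}$. Since $\dot\eta=0$ at the turning point, the first component of $p_*$ is $\beta$.

\begin{lemma}\label{L4}
Every finite product $\tilde\Phi_j\cdots\tilde\Phi_1$ with $\tilde\Phi_i=\mathcal R^{-i}\Phi_{\Gamma_i,a}\mathcal R^{i}$ is realizable.
\end{lemma}

\begin{proof}
Let $\Psi_m$ be the return map of $\gamma_m$ at $r=r_0$, with $\Psi_m(0)=0$ and $R_m=D\Psi_m(0)$. Let $m_1$ be a primitive $N$th root of unity near $m_0$, with $N>j+1$. Choose $p^0$ off finitely many lines, so that the points $R_{m_1}^ip^0$, $0\le i<N$, have distinct first components. Consider the equation
\[
\varepsilon^{-1}\Psi_m^N(\varepsilon p^0)=p^0 .
\]
It extends smoothly to $\varepsilon=0$, where it reads $(R_m^N-I)p^0=0$. In a complex eigencoordinate the left side is $m^N-1$ times a nonzero smooth factor. So the equation has a solution $m(\varepsilon)\to m_1$.

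This gives a cycle that closes after $N$ turns. Its $N$ turning points near the chosen one have levels that differ from that of $\gamma_{m(\varepsilon)}$ by $\varepsilon(R_{m_1}^ip^0)_1+o(\varepsilon)$. Hence they are simple for small $\varepsilon\neq0$.

Apply Lemma~\ref{L3} with $\Gamma_i=0$ for $i>j$, and let $\varepsilon\to0$. All $\mathcal R_i$ tend to the linearized return map of $\gamma_{m_1}$, whose $N$th power is the identity. The limit is thus the required product with $m_1$ in place of $m_0$. Now let $m_1\to m_0$.
\end{proof}

\paragraph{Density.}

\begin{lemma}\label{L5}
The products of Lemma~\ref{L4} are dense in $\mathcal D$.
\end{lemma}

\begin{proof}
Conjugate $\mathcal D$ by $p\mapsto p-sp_*$. Then $\mathcal R$ becomes $R$, and $\Phi_{\Gamma,a}$ becomes
\[
\Phi_\Gamma\colon\ p\mapsto\bigl(f(p_1+\beta s)-\beta s,\ p_2\bigr).
\]
Every tail of the sequence $R^i$ is dense in a group $\mathbb T$ conjugate to $SO(2)$, and $\Gamma_i=0$ is allowed. So the closure of our products is the closed semigroup $\mathcal S$ generated by all $Q^{-1}\Phi_\Gamma Q$ with $Q\in\mathbb T$.

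Consider smooth planar vector fields $W(s,p)$ of at most linear growth. Let $\mathfrak g$ consist of those whose flow lies in $\mathcal S$ for all real times. We use the convergence of Euler's method: if $F^t$ is a smooth path in $\mathcal D$ leaving the identity with velocity $W$, then $(F^{t/j})^j$ tends to the time-$t$ flow of $W$. It follows that $\mathfrak g$ is a vector space. It is closed under limits among fields of at most linear growth. It is invariant under conjugation by $\mathbb T$, and by linear maps that lie in $\mathcal S$ together with their inverses. In particular, its linear fields form a Lie algebra.

The velocity of $\Phi_{t\Gamma}$ at $t=0$ is $-(\mathcal A\Gamma)(p_1+\beta s)\,e$, where $e=(1,0)$ and
\[
\mathcal A\Gamma(u)=\int_\R\Gamma(u+a\tau^2/2)\,d\tau
\]
is a bounded function. For $\phi\in C_c^\infty$, polar coordinates give Abel's formula $\mathcal A^2\phi'=-2\pi\phi/a$. So $\Gamma=-\frac a{2\pi}\mathcal A\phi'$ solves $\mathcal A\Gamma=\phi$. This $\Gamma(u)$ vanishes when $au$ is large and positive. Cutting it off where $au$ is large and negative does not change $\mathcal A\Gamma$ on a given bounded interval. Passing to limits, we obtain
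\begin{equation}\label{ridge}
\phi(p_1+\beta s)\,e\in\mathfrak g\quad\text{for every smooth $\phi$ of at most linear growth.}
\end{equation}

Take $\phi(u)=u$ and add the conjugate field under $-I\in\mathbb T$. This shows $p_1e\in\mathfrak g$. In a complex coordinate $w$ in which $\mathbb T$ acts by rotations, this field is $b_1w+b_2\bar w$. Its trace is $1$ and its determinant is $0$, so $\Re b_1=1/2$ and $|b_2|=|b_1|$. Its conjugates $b_1w+b_2e^{2i\theta}\bar w$ span the fields $b_1w$, $\bar w$, $i\bar w$. The bracket of the last two is a nonzero real multiple of $iw$. Thus $\mathfrak g$ contains all linear fields, and $GL^+(2,\R)\subset\mathcal S$.

Conjugating \eqref{ridge} by this group gives $\phi(\xi\cdot p+\beta s)\,e'\in\mathfrak g$ whenever $\xi\cdot e'=1$. By linearity the same holds for every $\xi\ne0$ and every $e'\in\R^2$. As $\beta\neq0$, the multiples of the vectors $(\xi,\beta)$ are dense in $\R^3$. Taking sines and cosines for $\phi$, we find that $\mathfrak g$ contains all trigonometric polynomial fields in $(p,s)$. Hence it contains all compactly supported fields.

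Finally, any $F\in\mathcal D$ is joined to the identity by a smooth path in $\mathcal D$. Indeed, $F_{ts}$ deforms it to $F_0$. Then $t^{-1}(F_0(tp)-F_0(0))+tF_0(0)$ deforms $F_0$ to a linear map, and $GL^+(2,\R)$ is connected. So on a given compact set $F$ is the time-one map of a compactly supported time-dependent field. Approximating this field by fields piecewise constant in time gives $F\in\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Lemmas~\ref{L4} and~\ref{L5}, $F$ is realizable. Fix a smooth $g$, a number $d$ and a disc $\Sigma$ that give accuracy $\epsilon/2$. On the orbit segments involved, $\eta$ stays inside a compact interval. Choose a polynomial $V_e$ with $V_e'$ close to $g-\eta-\kappa\eta/(1+\eta^2)$ in $C^{q+1}$ on that interval. If it is close enough, the rescaled return map changes by less than $\epsilon/2$ in $C^q$.
\end{proof}

The potential can be made confining by adding $(\eta/b)^{2j}$ with $b$ and $j$ large. All solutions are then bounded for $t\ge0$, because $\frac d{dt}|S+ih|\le r-|S+ih|$.

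\paragraph{Strange attractors and scenarios.}

\begin{corollary}
Let $r_0>4$ and $\kappa\ge0$.
\begin{enumerate}
\item[(a)] For some polynomial potential, the system at $r=r_0$ has a uniformly hyperbolic strange attractor. It carries a physical measure with positive maximal Lyapunov exponent. It persists for all nearby $r$, $\kappa$ and coefficients of $V_e$.
\item[(b)] Each of the following occurs, for some fixed polynomial potential, as $r$ alone increases through an arbitrarily short interval about $r_0$:
\begin{itemize}
\item a stable cycle, then an attracting two-torus born from it, then a hyperbolic strange attractor;
\item any prescribed number of successive period doublings of a stable cycle, then a hyperbolic strange attractor;
\item a generic saddle-node of cycles whose outgoing separatrix returns to its incoming side, which is the mechanism of intermittency \cite{PM}.
\end{itemize}
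\end{enumerate}
\end{corollary}

\begin{proof}
(a) Take for $F$ an orientation-preserving diffeomorphism with a Plykin attractor \cite{Plykin}. Hyperbolic attractors persist under $C^1$-small perturbations. So the return map has one, and its suspension is a hyperbolic attractor of the flow. A hyperbolic attractor of a $C^2$ flow carries a measure that describes the time averages of almost every point of its basin \cite{BR}.

(b) Take planar families with, respectively, a generic supercritical Neimark--Sacker bifurcation, the required number of generic doublings, or the saddle-node just described. For the doublings one can use $(1-sp_1^2-p_2,\,bp_1)$ with small $b>0$. In the first two cases continue the family to a Plykin map, as the last paragraph of the proof of Lemma~\ref{L5} allows. These bifurcations persist under $C^q$-small perturbations of the family on a compact set, for large $q$. So Theorem~\ref{T2} applies.
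\end{proof}

\paragraph{Fold potentials.}

The degree of $V_e$ in Theorem~\ref{T2} is not bounded. For the cubic potentials used in \cite{D} we have the following.

\begin{proposition}
Let $V_e=A\eta+C\eta^3/3$ and $\kappa\ge0$.
\begin{enumerate}
\item[(a)] A cycle exists for some $(A,C)$ if and only if $r>4$.
\item[(b)] If $\kappa\ne10(1+\sqrt2)$, there are horseshoes on open sets of $(r,A,C)$ with $r$ arbitrarily close to $8(1+\sqrt2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
At any $\eta\ne0$, the values of $g$ and $g'$ can replace $A$ and $C$ as parameters.

(a) Necessity is Theorem~\ref{T1}. For $r=r_0>4$ prescribe $g(\nu)=n\nu$ and $g'(\nu)=k$. The equilibrium $(\nu,n\nu,n)$ has Jacobi matrix $J_k$. By \eqref{hopf}, Hopf's theorem gives cycles for some $k$ near $k_0$.

(b) We use the following consequence of the theorem of Ib\'a\~nez and Rodr\'\i guez \cite{IR}; see also \cite[Theorem A]{BIR}. Let $\dddot\eta=f(\eta,\dot\eta,\ddot\eta)$ depend smoothly on three parameters. Regard $(f,f_\eta,f_{\dot\eta},f_{\ddot\eta})(\eta,0,0)$ as a function of $\eta$ and the parameters. Suppose it has a nondegenerate zero at which $f_{\eta\eta}\ne0$ and $f_{\eta\dot\eta}\ne0$. Then Shilnikov homoclinic orbits occur at arbitrarily close parameters. Such orbits imply horseshoes \cite{Sh}, and horseshoes persist.

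For $\eta\ne0$, eliminating $h$ and $S$ from \eqref{sys} gives
\[
\dddot\eta=a_0+a_1\dot\eta+a_2\ddot\eta+\frac{\dot\eta\ddot\eta}{\eta}+\Bigl(\frac{1+g'}\eta-g''\Bigr)\dot\eta^2,
\]
where
\[
a_0=r\eta-(1+\eta^2)g,\qquad a_1=g/\eta-1-2g'-\eta^2,\qquad a_2=-2-g' .
\]
Put $b=1+\sqrt2$. The functions $a_0,a_0',a_1,a_2$ vanish at $\eta=-b$, $r=8b$, $g=2\sqrt2\,\eta$, $g'=-2$. Their Jacobian in $(\eta,r,g,g')$ there has modulus $(12b^2-4)/b\ne0$. At this point $\eta g''=-3+\kappa/(2b)$. Hence
\[
\eta a_0''=(1+b^2)\Bigl(5-\frac\kappa{2b}\Bigr)\ne0,\qquad \eta a_1'=7-3b^2-\frac\kappa b<0,
\]
and the cited theorem applies.
\end{proof}

\section{Conclusions}

For every dissipation intensity, a polynomial potential can make the Lorenz--Haken system with equal relaxation times chaotic exactly when $r>4$. For $r\le4$ no potential and no dissipation law can even sustain oscillations. Immediately above this value there are open domains of hyperbolic strange attractors. Tori, period doublings and the mechanism of intermittency occur there as special cases of Theorem~\ref{T2}, with the pump as the only varying parameter.

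The threshold does not grow with $\kappa$, so the relation $r\sim\kappa$ observed in \cite{D} is not a restriction of the model. Already for fold potentials, horseshoes occur near $r\approx19.3$ for all $\kappa\ge0$ with at most one exception. This includes $\kappa=25$ and the case $\kappa=0$ of linear dissipation.

Our construction gives no useful bound on the degree of the potential or on the size of the chaotic domains. It does not verify the particular attractors computed in \cite{D}. Two problems remain open: the threshold when the relaxation times of $h$ and $S$ differ, and the least pump for chaos with fold potentials alone. For $\kappa\ne10(1+\sqrt2)$ the latter lies between $4$ and $8(1+\sqrt2)$.

\end{document}
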